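\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\pa}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\C}{\mathbb C}
\newcommand{\cW}{\mathcal W}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fn}{\mathfrak n}
\newcommand{\ad}{\operatorname{ad}}

\begin{document}

\title[Gauge transformations determine the additional symmetries]
{The integral type gauge transformation determines the additional symmetries of the constrained KP hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
All flows compatible with the integral type gauge transformations are classified for the constrained KP hierarchy of any order and with any number $m$ of components. The flows may depend rationally on $x$, the fields and the usual nonlocal variables, and they are not assumed to be symmetries. An evolution equation commutes with the complete $m$-step transformation up to time flows if and only if it is a combination of Virasoro flows, time flows and loop currents. For every other chain of elementary transformations, apart from the powers of the complete one, no correction of the higher Virasoro flows in this class has that property.
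\end{abstract}
\maketitle

\section{Introduction}

The constrained KP (cKP) hierarchy \cite{Ch} is the reduction of the KP hierarchy to Lax operators
\begin{equation}\label{lax}
L=\pa^n+\sum_{i=0}^{n-2}u_i\pa^i+\sum_{a=1}^m q_a\pa^{-1}r_a,\qquad n,m\ge1 .
\end{equation}
It contains the AKNS, vector nonlinear Schr\"odinger and Yajima--Oikawa hierarchies. Its form is preserved by the gauge transformations \cite{CSY} of differential type, $T_D(q_a)=q_a\pa q_a^{-1}$, and of integral type, $T_I(r_a)=r_a^{-1}\pa^{-1}r_a$. It also has additional Virasoro symmetries $\pa_k^*$, obtained in \cite{ANP1,ANP2} by correcting the Orlov--Schulman flows \cite{OS}, and a loop algebra of ghost symmetries \cite{AGNP}, which we call currents.

For $m=1$, Aratyn, Nissimov and Pacheva \cite{ANP1,ANP2} proved that $\pa_k^*$ commutes with $T_D$ up to a time flow. Cheng and He \cite{CH} proved this for $T_I$ when $n=m=1$, and Li, Cheng and He \cite{LCH} gave a discrete analogue. Both \cite{CH} and \cite{LCH} note that the formula fails for $m>1$. This leaves open whether the failure can be repaired, and whether compatibility characterizes the Virasoro flows. The second question extends one of Fairlie and Leznov \cite{FL} (see also \cite{LSY}), who proposed to recover a hierarchy from a discrete substitution by finding the evolution equations invariant under it. Those papers construct invariant equations. We know of no earlier proof that such a list is complete for \eqref{lax}.

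We answer both questions for all $n$ and $m$, for flows that depend rationally on $x$, the fields and the usual nonlocal variables. Let $\Theta$ be the \emph{complete} gauge transformation, which applies $T_I$ once for each $r_a$.
\begin{enumerate}
\item An evolution equation commutes with $\Theta$ up to time flows if and only if it is a combination of Virasoro flows, time flows and currents. The same list results if one only asks that its conjugates under $\Theta$ span a finite-dimensional space (Theorem~\ref{thm:complete}).
\item The flows with this finiteness property are also classified for every nontrivial chain of elementary transformations (Theorem~\ref{thm:chain}). Unless the chain is a power of $\Theta$, no flow compatible with it up to time flows contains any $\pa_k^*$ with $k\ge2$ (Corollary~\ref{cor:nogo}).
\item The local equations invariant under $\Theta$ are exactly the combinations of time flows, constant $gl_m$ rotations and the string flow $\pa_0^*$ (Corollary~\ref{cor:string}).
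\end{enumerate}
In none of these is the flow assumed to commute with any time flow other than the $x$-translation.

We use the known Grassmannian description of the hierarchy, in which gauge transformations are lattice translations \cite{SW,BtK,HvdL}, and coordinates on the big cell in the spirit of \cite{FF}. In that description the ``if'' statements are short computations. The new content is the converse. It rests on an algebraic version of Mautner's contraction argument \cite{Ma}, which we apply to vector fields as well as to functions.

Section 2 sets up the nonlocal variables. Sections 3 and 4 describe the gauge transformations and the additional symmetries in these terms. The classification is proved in Section 5 and discussed in Section 6.

\section{Background on the cKP hierarchy}

Put $N=n+m$ and $\la=z^n$. Let $K\supset\C$ be a field of constants and $R=K(x)$. The higher times enter only as parameters, and finitely many of them may be included in $K$.

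Over any coefficient ring let $H=H^0\oplus H^1\oplus\dots\oplus H^m$. Here $H^0$ consists of the Laurent series in $z^{-1}$, and $H^a$ of the Laurent series in $\la^{-1}$ times a basis vector $e_a$. Let $\Pi_a$ be the projections and $\Lambda=z\Pi_0$. Write $H=H_+\oplus H_-$ for the splitting into polynomials and negative powers. In the basis $1,z,\dots,z^{n-1},e_1,\dots,e_m$, the $\la$-linear operators on $H$ are $N\times N$ matrices of Laurent series in $\la^{-1}$.

Let $G$ be the set of matrices $\Gamma=1+\sum_{j\ge1}\Gamma_j\la^{-j}$, and let $\mathcal O$ be the polynomial ring in the entries of the $\Gamma_j$. The subspaces $\cW=\Gamma H_+$ are exactly the submodules, over polynomials in $\la$, that are complementary to $H_-$. In particular, a vector of $\cW$ is determined by its $H_+$-part. Define a derivation $\pa$ of $\mathcal O$ by requiring that $\nabla=\pa+\Lambda$ preserve $\cW$, that is, $\pa\Gamma=-\Gamma(\Gamma^{-1}\Lambda\Gamma)_-$.

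Let $\psi,\varphi_a^i\in\cW$ have the $H_+$-parts $1\in H^0$ and $\la^ie_a$. Write
\begin{gather*}
\Pi_0\psi=w=1+\sum_{j\ge1}w_jz^{-j},\qquad \Pi_b\psi=\sum_{j\ge0}q_b^j\la^{-j-1}e_b,\\
\Pi_0\varphi_a^i=r_a^iz^{-1}+\cdots,\qquad
\Pi_b\varphi_a^i=\Big(\delta_{ab}\la^i+\sum_{j\ge0}S_{ab}^{ij}\la^{-j-1}\Big)e_b .
\end{gather*}
Pseudo-differential operators act on $H^0$ through $\pa\mapsto\pa+z$, and we denote this action by a dot. Put $W=1+\sum w_j\pa^{-j}$, $L=W\pa^nW^{-1}$, $q_a=q_a^0$ and $r_a=r_a^0$. Then $w=W\cdot1$ and $L\cdot w=\la w$. Differential operators act on $\cW$ through $\nabla$. Comparing $H_+$-parts gives
\begin{equation}\label{linear}
\begin{gathered}
\nabla\varphi_a^i=r_a^i\psi,\qquad \la\psi=L_+\psi+\sum_aq_a\varphi_a^0,\\
\la\varphi_a^i=\varphi_a^{i+1}+(\pa^{-1}r_a^iL)_+\psi+\sum_bS_{ab}^{i0}\varphi_b^0 .
\end{gathered}
\end{equation}
The components of these equations say that $\Pi_0\varphi_a^i=\pa^{-1}r_a^i\cdot w$, that $L$ has the form \eqref{lax}, and that
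\begin{equation}\label{potentials}
\pa S_{ab}^{ij}=r_a^iq_b^j,\quad
q_b^{j+1}=L_+(q_b^j)+\sum_aq_aS_{ab}^{0j},\quad
r_a^{i+1}=L_+^*(r_a^i)-\sum_bS_{ab}^{i0}r_b .
\end{equation}
Thus $q_b^j=L^j(q_b)$ and $r_a^i=(L^*)^i(r_a)$, with the $S_{ab}^{ij}$ as the integrals in these expressions.

\begin{lemma}\label{lem:coord}
$\mathcal O$ is the polynomial ring in the $u_i,q_a,r_a$, their $x$-derivatives, the $w_j$ and the $S_{ab}^{0j}$.
\end{lemma}
\begin{proof}
The subring generated by these elements is $\pa$-stable, by \eqref{potentials} and $LW=W\pa^n$. So it contains the coefficients of $\nabla^i\psi$ $(i<n)$ and $\varphi_a^0$. The columns of $\Gamma$ are obtained from these vectors by a unitriangular change, so the subring is $\mathcal O$.

Now choose $u_i,q_a,r_a\in\C[[x]]$ and initial values of $w_j,S_{ab}^{0j}$ arbitrarily, and solve the same equations in $\C[[x]]$. The resulting vectors $\nabla^i\psi$ $(i<n)$ and $\varphi_a^0$ span a $\nabla$-stable module complementary to $H_-$. Its value at $x=0$ is a point of $G$ at which the generators take the prescribed values. Hence they are algebraically independent.
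\end{proof}

Since $\operatorname{tr}\Lambda$ is a polynomial, $\pa\det\Gamma=0$. Multiplying $\Gamma$ by a constant scalar series does not change $u,q,r$, so we normalize the integration constants by $\det\Gamma=1$. Let $E$ be the field of rational functions over $R$ on this subvariety, with $\pa x=1$. The matrix logarithm shows that $E/R$ is purely transcendental. Let $F\subset E$ be the field generated over $R$ by $u,q,r$ and their derivatives, which remain algebraically independent. So $F$ is the field of \emph{local} functions. The field $E$ is obtained by adjoining the coefficients of the dressing operator and the integrals $\pa^{-1}(r_aL^j(q_b))$.

All derivations other than $\pa$ are taken to be $R$-linear. A \emph{flow} is a derivation of $E$ commuting with $\pa$. An \emph{evolution equation} is a derivation $F\to E$ commuting with $\pa$, that is, an arbitrary choice of $\delta u_i,\delta q_a,\delta r_a\in E$.

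Put $\fg(E)=sl_N(E((\la^{-1})))$ and $\fg_-(E)=\la^{-1}sl_N(E[[\la^{-1}]])$, and likewise over $R$. The words ``small'' and ``tends to $0$'' refer to the $\la^{-1}$-adic topology. Consider operators
\[
A=f\pa_\la+Y,\qquad f\in R[\la],\quad Y\in gl_N(E((\la^{-1}))),
\]
modulo scalar series, where $\pa_\la=\frac1nz^{1-n}\pa_z$ on $H^0$. There is a unique derivation $\xi_A$ of $E$ such that $\xi_A+A+s$ preserves $\cW$ for some scalar series $s$. Indeed, $-\Gamma^{-1}\xi_A\Gamma$ must be the traceless part of $(\Gamma^{-1}A(\Gamma))_-$. Taking commutators of operators that preserve $\cW$ gives
\begin{equation}\label{comm}
[\xi_A,\xi_{A'}]=\xi_{\xi_A(A')-\xi_{A'}(A)+[A,A']},\qquad [\pa,\xi_A]=\xi_{\pa(A)+[\Lambda,A]},
\end{equation}
where derivations act on the coefficients of $A$ and $A'$. We shall use three simple facts.
\begin{enumerate}
\item[(F1)] For $Z\in\fg_-(E)$ we have $\xi_Z\Gamma=-Z\Gamma$. So every derivation of $E$ is $\xi_Z$ for a unique $Z\in\fg_-(E)$. The kernel of $\xi$ on $\fg(E)$ is $\Gamma\,sl_N(E[\la])\,\Gamma^{-1}$.
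\item[(F2)] An element of $E$ involves finitely many $\Gamma_j$, so it is killed by $\xi_Y$ for all small $Y$. Hence, for a fixed derivation $\delta$, the element $Z\in\fg_-(E)$ with $[\delta,\xi_Y]=\xi_Z$ tends to $0$ with $Y$.
\item[(F3)] If $A$ has coefficients in $R$ and $\xi_A=0$, then $A$ is scalar. Indeed, by \eqref{comm} and (F1), $A$ commutes with all small $Y\in\fg(R)$.
\end{enumerate}

\section{The integral type gauge transformations of the cKP hierarchy}

Put $g_a=z\Pi_0+\la^{-1}\Pi_a+\sum_{b\ge1,\,b\ne a}\Pi_b$.

\begin{lemma}\label{lem:gauge}
There are commuting $R$-automorphisms $\Theta_1,\dots,\Theta_m$ of $E$ with $\Theta_a(\cW)=g_a\cW$. They commute with $\pa$, and
\begin{gather*}
\Theta_a(W)=T_I(r_a)W\pa,\qquad \Theta_a(L)=T_I(r_a)LT_I(r_a)^{-1},\\
\Theta_a(q_a)=r_a^{-1},\qquad \Theta_a(q_b)=T_I(r_a)(q_b)\quad(b\neq a).
\end{gather*}
The complete transformation $\Theta=\Theta_1\cdots\Theta_m$ maps $F$ into $F$. Explicitly, let $P$ be the monic operator of order $m$ with $P^*(r_a)=0$ for all $a$. Then
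\begin{equation}\label{Theta}
\Theta(L)=P^{-1}LP,\qquad \Theta(q_a)=c_a,\qquad \Theta(r_a)=(LP)^*(r_a),
\end{equation}
where $\sum_ac_a\pa^j(r_a)=(-1)^{m-1}\delta_{j,m-1}$ for $0\le j<m$.
\end{lemma}
\begin{proof}
The space $g_a^{-1}H_-$ is obtained from $H_-$ by removing $z^{-1}$ and adjoining $e_a$. The vectors of $\cW$ with $H_+$-part proportional to $e_a$ are the multiples of $\varphi_a^0$. So, over any ring, $g_a\cW$ is complementary to $H_-$ exactly when $r_a$ is invertible. In the same way, $g_a^{-1}\cW$ is complementary to $H_-$ exactly when $q_a$ is invertible.

Thus $\cW\mapsto g_a\cW$ is a birational automorphism of $G$. The new matrix is $g_a\Gamma U$, with $U$ and $U^{-1}$ polynomial in $\la$. Since $\det g_a=\pm1$, its determinant is a $\la$-independent multiple of $\det\Gamma$, and hence equals $\det\Gamma$. This defines $\Theta_a$. The commutation statements hold because the $g_a$ commute with one another and with $\Lambda$. Comparing $H_+$-parts gives $\Theta_a(\psi)=r_a^{-1}g_a\varphi_a^0$, and the first formulas are the components of this identity.

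The conditions on $c_a$ say that $\sum c_a\pa^{-1}r_a=\pa^{-m}+\cdots$. Each $\pa^{-1}r_aP$ is a differential operator. Hence $\sum c_a\pa^{-1}r_a=P^{-1}$, and $LP$ is differential. Comparing $H_+$-parts gives $\Theta(\psi)=g_1\cdots g_m\sum c_a\varphi_a^0$, which proves the first two formulas of \eqref{Theta}. The third follows from $(P^{-1}LP)_-=\sum c_a\pa^{-1}(LP)^*(r_a)$ and the linear independence of the $c_a=\Theta(q_a)$ over the constants.
\end{proof}

For $n=m=1$, \eqref{Theta} is the Toda substitution $q\mapsto1/r$, $r\mapsto r(qr+(\log r)_{xx})$. The inverse of $\Theta_a$ is the differential type transformation $T_D(q_a)$. So every chain of these elementary transformations is $\Theta^\alpha=\prod\Theta_a^{\alpha_a}$ for some $\alpha\in\mathbb Z^m$. Put $|\alpha|=\sum\alpha_a$ and
\[
g=z^{|\alpha|}\Pi_0+\sum_a\la^{-\alpha_a}\Pi_a,\qquad
h_\alpha=\frac{|\alpha|}n\Pi_0-\sum_a\alpha_a\Pi_a .
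\]
For a derivation $\delta$ put $\sigma\delta=\Theta^{-\alpha}\delta\,\Theta^\alpha$. The operator $g^{-1}\Theta^\alpha$ preserves $\cW$, and therefore
\begin{equation}\label{sigma}
\sigma\xi_A=\xi_{\sigma A},\qquad \sigma A:=g\,\Theta^{-\alpha}(A)\,g^{-1}.
\end{equation}
We call $\delta$ \emph{$\Theta^\alpha$-finite} if $p(\sigma)\delta=0$ for some nonzero polynomial $p$ over $K$.

Let $\fg_{bc}=\operatorname{Hom}(H^c,H^b)$ denote the blocks of $gl_N$. For $a\ge1$, the blocks $\fg_{0a}$ and $\fg_{a0}$ are one-dimensional over the Laurent series in $z^{-1}$, with $z$ acting as left and right multiplication by $\Lambda$, respectively. We call these $2m$ blocks the \emph{lines}. They generate $\fg$ as a Lie algebra. On $\fg_{0a}$ and $\fg_{a0}$, the operator $\ad\Lambda$ acts by $z$ and $-z$, and conjugation by $g$ acts by $z^{\nu_a}$ and $z^{-\nu_a}$, where $\nu_a=|\alpha|+n\alpha_a$. If $\alpha\ne0$, then some $\nu_a\neq0$, because $\sum\nu_a=N|\alpha|$.

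\section{Additional symmetries of the cKP hierarchy}

The centralizer $\fl$ of $\Lambda$ consists of the operators $c(z)\Pi_0+C(\la)$, where $c$ is a Laurent series in $z^{-1}$ and $C$ is an $m\times m$ matrix of Laurent series in $\la^{-1}$. Let $\fl_-$ consist of the traceless ones that contain only negative powers. Put
\begin{gather*}
\pa_{t_l}=\xi_{z^l\Pi_0},\qquad J(C\la^l)=\xi_{C\la^l}\quad(C\in gl_m(K)),\qquad \pa_k^*=\xi_{A_k}\quad(k\ge0),\\
A_k=\la^k\Big(\pa_\la+\frac xnz^{1-n}\Pi_0\Big)+\frac k2\la^{k-1}(1-\Pi_0).
\end{gather*}
By \eqref{comm} these are flows.

They are the flows of the literature. Up to the scalar $s$, which does not affect $u,q,r$, the vector $\xi_A\psi+A\psi$ is the element of $\cW$ with the same $H_+$-part as $A\psi$. For $A=z^l\Pi_0$ with $l\geq 0$ it is $(L^{l/n})_+\psi$, which gives the Sato equations. In particular $\pa_{t_0}q=q$ and $\pa_{t_0}r=-r$. For $A=C\la^l$ with $l\ge0$ it is $\sum_{a,b}\sum_{j<l}C_{ab}q_b^j\varphi_a^{l-1-j}$, which gives the currents of \cite[(35), (36)]{AGNP}.

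For $A=A_k$, put $M=W\frac xn\pa^{1-n}W^{-1}$. The components of $A_k\psi$ are $ML^k\cdot w$ and $\sum_j(\frac k2-j-1)q_b^j\la^{k-j-2}e_b$. So the element of $\cW$ is
\[
(ML^k)_+\psi+\sum_b\sum_{j=0}^{k-2}\Big(\frac k2-j-1\Big)q_b^j\varphi_b^{k-2-j}.
\]
Taking components, we obtain the formulas of \cite{ANP1,CH}:
\begin{gather*}
\pa_k^*L=[-(ML^k)_-+X_{k-1},L],\\
\pa_k^*q_a=(ML^k)_+(q_a)+\frac k2L^{k-1}(q_a)+X_{k-1}(q_a),\\
X_{k-1}=\sum_b\sum_{j=0}^{k-2}\Big(j-\frac{k-2}2\Big)L^{k-2-j}(q_b)\,\pa^{-1}(L^*)^j(r_b).
\end{gather*}
These two equations determine $\pa_k^*r_a$. The full Orlov--Schulman operator adds the terms $\frac ln t_l\pa_{t_{l+n(k-1)}}$, $l\ge2$. These are time flows with constant coefficients and commute with every $\Theta^\alpha$, so omitting them changes nothing below.

Since $g\pa_\la g^{-1}=\pa_\la-\la^{-1}h_\alpha$, formula \eqref{sigma} gives
\begin{equation}\label{shift}
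\sigma\pa_k^*=\pa_k^*-\xi_{\la^{k-1}h_\alpha}.
\end{equation}
For $\alpha=(1,\dots,1)$ we have $h_\alpha=\frac Nn\Pi_0-1$, so
\begin{equation}\label{shiftcomplete}
\Theta^{-1}\pa_k^*\Theta=\pa_k^*-\frac{n+m}n\,\pa_{t_{n(k-1)}} .
\end{equation}

\noindent{\bf Remark.} For $n=m=1$, \eqref{shiftcomplete} is the result of \cite{CH}. That paper uses $T_IMT_I^{-1}=\Theta(M)-\Theta(L)^{-1}$ in place of $\Theta(M)$, which absorbs one of the two units of the shift. The other unit has a minus sign, as in the proof given there and in \cite[(5.4)]{LCH}.
\smallskip

We also need the derivations that act only on the nonlocal variables. Identify $\bigoplus_{a\ge1}\fg_{0a}$ with the row vectors $y$ of length $m$ whose entries are Laurent series in $z^{-1}$. For $V=c\Pi_0+C\in\fl$,
\begin{equation}\label{iota}
[f\pa_\la+V,y]=f\,\pa_\la(y)+y\,\iota(V),\qquad \iota(V):=cI-C .
\end{equation}
The kernel of $\iota$ consists of the scalars.

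\begin{lemma}\label{lem:vert}
{\rm(i)} The derivations of $E$ that kill $F$ are exactly the $\xi_V$ with $V\in\fl_-(E)$, and $V$ is unique.

{\rm(ii)} Let $A=f\pa_\la+Y$ with $f\in R[\la]$ and $Y\in\fl(R)$. If $\xi_A$ kills $F$, then $A\in\fl_-(R)$ modulo scalars.
\end{lemma}
\begin{proof}
(i) Let $V=c\Pi_0+C\in\fl_-(E)$. Then $V\psi$ and $V\varphi_a^0$ lie in $H_-$, so $\xi_V\psi=-V\psi$ and $\xi_V\varphi_a^0=-V\varphi_a^0$. Thus $\xi_Vq=\xi_Vr=0$ and
\[
\xi_Vw=-cw,\qquad \xi_VS=-CS,
\]
where $S(\la)$ is the matrix whose columns are the $(1-\Pi_0)\varphi_a^0$. This proves uniqueness. For constant $V$, the derivation $\xi_V$ commutes with $\pa$ and kills $L$, so it kills $F$. The general case follows by $E$-linearity in $V$.

Conversely, let $\delta$ kill $F$, and put $c=-\delta w/w$ and $C=-(\delta S)S^{-1}$. The computation above applies on all of $G$, without the trace condition. It shows that the tangent vector $-\Gamma(\Gamma^{-1}V\Gamma)_-$ agrees with $\delta$ on the generators of Lemma~\ref{lem:coord}. So it equals $\delta\Gamma$, and $\delta\det\Gamma=0$ gives $\operatorname{tr}V=0$.

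(ii) By (i), $\xi_A=\xi_V$. Take the commutator with $\xi_y$ for a small constant row vector $y$. By \eqref{comm} and (F1), $[A,y]=[V,y]-\xi_y(V)$. The last term is block diagonal, so $[A-V,y]=0$. By \eqref{iota}, $f=0$ and $Y-V$ is scalar.
\end{proof}

\section{Additional symmetries versus the gauge transformations: the classification}

Throughout this section $\alpha\ne0$.

\begin{lemma}\label{lem:mautner}
Let $c\in E$.

{\rm(i)} If $p(\Theta^{-\alpha})c\in R$ for a nonzero polynomial $p$ over $K$, then $c\in R$.

{\rm(ii)} If $\pa c=0$, then $c\in K$.
\end{lemma}
\begin{proof}
Let $\fn$ be the Lie algebra of all $Y\in\fg(R)$ with $\xi_Yc=0$. By (F2) it contains a neighbourhood of $0$. We first show that it contains a line.

In case (i), the elements $\Theta^{i\alpha}c$, $i\in\mathbb Z$, span a finite-dimensional space over $R$. So there is one neighbourhood $\mathcal U$ of $0$ such that $\xi_Y$ kills all of them for $Y\in\mathcal U$. By \eqref{sigma}, $\sigma^i\mathcal U\subset\fn$ for all $i$. If $\nu_a\neq0$, these sets cover $\fg_{0a}(R)$. In case (ii), $\fn$ is stable under $\pa+\ad\Lambda$. On $\fg_{0a}(R)$ this is $\pa+z$, which is invertible and raises the degree by one. So again $\fg_{0a}(R)\subset\fn$.

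Let $I\neq0$ be the sum of all $R((\la^{-1}))$-subspaces of $\fn$. It is stable under brackets with small elements. These span $\fg(R)$ over $R((\la^{-1}))$, so $I$ is an ideal, and $I=\fg(R)$ by simplicity. By (F1), $c$ is killed by all derivations of $E/R$. Hence $c\in R$, and $c\in K$ in case (ii).
\end{proof}

The next statement is the main step.

\begin{proposition}\label{prop:rigid}
Let $\delta$ be a derivation of $E$. Suppose that $[\pa,\delta]$ and $p(\sigma)\delta$ lie in $\xi(\fg(R))$, for some nonzero polynomial $p$ over $K$. Then $\delta=\xi_A$, where $A=f\pa_\la+Y$ with $f\in R[\la]$ and $Y\in\fg(R)$.
\end{proposition}
\begin{proof}
The space $\xi(\fg(R))$ is stable under $\sigma^{\pm1}$, and $p(s)$ divides a nonzero polynomial in $s^n$. So we may replace $\alpha$ by $n\alpha$ and assume that $p=\sum_{i=0}^dp_is^i$ with $p_0p_d\ne0$. Write $\theta=\Theta^{-\alpha}$. Now $g$ is scalar on $H^0$, so $\sigma$ acts on $\fg_{00}$ as $\theta$.

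\emph{Step 1: the commutators of $\delta$ with small elements of the lines have coefficients in $R$.}
Fix a line and a generator $Y_0$ with constant coefficients, and put $Y_j=z^jY_0$. Then $[\Lambda,Y_j]=\varepsilon Y_{j+1}$ and $\sigma Y_j=Y_{j+\nu}$, with $\varepsilon=\pm1$ and $\nu\in\mathbb Z$. Define $Z_j\in\fg_-(E)$ by $[\delta,\xi_{Y_j}]=\xi_{Z_j}$. By (F2), $Z_j\to0$ as $j\to-\infty$. The Jacobi identity and \eqref{sigma} give
\begin{equation}\label{jacobi}
[\pa,\xi_{Z_j}]-\varepsilon\xi_{Z_{j+1}}=[[\pa,\delta],\xi_{Y_j}],\qquad
\sum_ip_i\,\sigma^i\xi_{Z_{j-i\nu}}=[p(\sigma)\delta,\xi_{Y_j}].
\end{equation}
The right sides are $\xi$ of elements of $\fg(R)$ that tend to $0$. For $j\ll0$ all the loops that occur lie in $\fg_-(E)$, where $\xi$ is injective. Hence, modulo $\fg(R)$,
\begin{equation}\label{two}
\varepsilon Z_{j+1}\equiv\pa Z_j+[\Lambda,Z_j],\qquad \sum_ip_i\,\sigma^iZ_{j-i\nu}\equiv0\qquad(j\ll0).
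\end{equation}
Both relations respect the blocks. Fix a block, and let $y_j$ be the component of $Z_j$ in it, with coefficients reduced to $E/R$. We claim that $y_j=0$ for $j\ll0$.

In a block $\fg_{bc}$ with $b,c\ge1$, the first relation is $y_{j+1}=\varepsilon\pa y_j$. So $y_j=\pm\pa^iy_{j-i}$, which tends to $0$ as $i\to\infty$.

In the block $\fg_{00}$, the second relation is $\sum p_i\theta^iy_{j-i\nu}=0$. If $\nu=0$, then $y_j=0$ by Lemma~\ref{lem:mautner}(i). If $\nu\ne0$, the relation expresses each $y_j$ as a $K$-linear combination of $\theta$-translates of terms with smaller index. Iterating, and using $y_j\to0$, gives $y_j=0$.

In a line, $\ad\Lambda=\varepsilon'z$ and $\sigma=z^{\nu'}\theta$, with $\varepsilon'=\pm1$. The first relation is $\varepsilon y_{j+1}=(\pa+\varepsilon'z)y_j$. Suppose that some $y_j$ with $j\ll0$ is nonzero. Then all $y_j$ with $j\ll0$ have leading term $(\varepsilon\varepsilon')^jcz^{j+e}$, with fixed $e$ and fixed $c\ne0$ in $E/R$. The $i$th term of the second relation has degree $j+e+i(\nu'-\nu)$. If $\nu'\neq\nu$, the top degree occurs only for $i=0$ or only for $i=d$, which is impossible. If $\nu'=\nu$, the leading coefficient gives $\sum p_i(\varepsilon\varepsilon')^{i\nu}\theta^ic=0$ in $E/R$, contradicting Lemma~\ref{lem:mautner}(i).

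Thus $Z_j\in\fg_-(R)$ for $j\ll0$.

\emph{Step 2: $\delta$ normalizes the loop algebra.}
The set
\[
\fn=\{Y\in\fg(R):[\delta,\xi_Y]\in\xi(\fg(R))\}
\]
is a Lie algebra over $R$. By Step 1 it contains all small elements $\sum c_jY_j$ of each line. It is stable under $\pa+\ad\Lambda$, by the Jacobi identity and the hypothesis on $[\pa,\delta]$. So it contains all the lines, and $\fn=\fg(R)$. By (F3), the formula $[\delta,\xi_Y]=\xi_{DY}$ defines an $R$-linear derivation $D$ of $\fg(R)$. It is continuous on the lines.

By Whitehead's lemma, $D$ agrees on $sl_N(R)$ with an inner derivation of $\fg(R)$. The difference commutes with $\ad sl_N(R)$. By Schur's lemma it acts entrywise through a derivation of $R((\la^{-1}))$, which is continuous because $D$ is continuous on the lines. Therefore $D=\ad A$ with $A=f\pa_\la+Y$, where $Y\in\fg(R)$ and, so far, $f\in R((\la^{-1}))$.

\emph{Step 3: $\delta=\xi_A$.}
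Expanding $Z\in\fg(E)$ in constant loops gives $[\delta,\xi_Z]=\xi_{\delta(Z)+[A,Z]}$. So $\ad(\delta+A)$ preserves the kernel $\Gamma\,sl_N(E[\la])\,\Gamma^{-1}$ of $\xi$. Write
\[
\Gamma^{-1}(\delta+A)\Gamma=\delta+f\frac d{d\la}+X,
\]
where $d/d\la$ acts entrywise and $X$ is a matrix. The adjoint action of this operator preserves $sl_N(E[\la])$. Applying it to $T\in sl_N(\C)$ shows that $X$ is polynomial up to a scalar. Applying it to $\la T$ then shows that $f$ is a polynomial. Hence $\delta+A+s$ preserves $\cW$ for a scalar $s$, that is, $\delta=\xi_A$.
\end{proof}

\begin{lemma}\label{lem:x}
Let $A$ be as in Proposition~\ref{prop:rigid}, and suppose that $[\pa,\xi_A]=\xi_V$ with $V\in\fl_-(R)$. Then, modulo scalars,
\[
A=\sum_kf_kA_k+Y+V',\qquad f_k\in K,\quad Y\in\fl(K),\quad V'\in\fl_-(R).
\]
If $V=0$, one can take $V'=0$.
\end{lemma}
\begin{proof}
Write $A=\sum f_kA_k+X$ with $f_k\in R$ and $X$ traceless. We have $\pa(A_k)+[\Lambda,A_k]=0$. So \eqref{comm} and (F3) give $\pa f_k=0$ and $\pa X+[\Lambda,X]=V$. Over $\C((z^{-1}))$, the operator $\ad\Lambda$ is diagonalizable, with eigenvalues $cz$, $c\in\C$. For $c\ne0$, the operator $\pa+cz$ is injective on $R((z^{-1}))$. Hence $X\in\fl(R)$ and $\pa X=V$. So the polynomial part of $X$ is independent of $x$, and all of $X$ is if $V=0$.
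\end{proof}

\begin{theorem}\label{thm:chain}
Let $\alpha\ne0$. A flow $\delta$ is $\Theta^\alpha$-finite if and only if
\begin{equation}\label{list}
\delta=\sum_{k\ge0}f_k\pa_k^*+\xi_Y,
\end{equation}
where $f=\sum f_k\la^k\in K[\la]$ and $Y\in\fl(K)$ commutes with $h_\alpha$. In that case $\sigma\delta-\delta=-\xi_{\la^{-1}fh_\alpha}$ and $(\sigma-1)^2\delta=0$.
\end{theorem}
\begin{proof}
Let $p(\sigma)\delta=0$. Proposition~\ref{prop:rigid} and Lemma~\ref{lem:x} give \eqref{list} with $Y\in\fl(K)$. The map $\sigma$ multiplies the entry $Y_{bc}$ of the $gl_m$-part by $\la^{\alpha_c-\alpha_b}$, and it changes the $A_k$ only by diagonal terms. By (F3), $p(\la^{\alpha_c-\alpha_b})Y_{bc}=0$ for $b\ne c$. So $Y_{bc}=0$ whenever $\alpha_b\ne\alpha_c$, which means that $Y$ commutes with $h_\alpha$. The converse and the last statement follow from \eqref{shift}.
\end{proof}

We can now show that the failure noted in \cite{CH} for $m>1$ cannot be repaired by changing the flows within $E$. As in that paper, compatibility is required only on $L$.

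\begin{corollary}\label{cor:nogo}
Suppose that $\alpha$ is not a multiple of $(1,\dots,1)$; for example, $m>1$ and $\Theta^\alpha$ is a single $T_I(r_a)$ or $T_D(q_a)$. Let $\delta$ be a flow such that $(\sigma\delta-\delta)L$ is a $K$-linear combination of the $\pa_{t_l}L$. Then $\delta=f_0\pa_0^*+f_1\pa_1^*+\xi_Y$ with $f_0,f_1\in K$ and $Y\in\fl(K)$.
\end{corollary}
\begin{proof}
Subtracting time flows from $\sigma\delta-\delta$ gives a flow $\eta$ with $\eta L=0$. The field of constants of $E$ is $K$, by Lemma~\ref{lem:mautner}(ii). So, by the Wronskian criterion, $\sum a_i\pa^{-1}b_i=0$ if and only if $\sum a_i\otimes b_i=0$ in $E\otimes_KE$. Applied to $\eta L_-=0$, this gives $\eta q=-Cq$ and $\eta r=C^Tr$ with $C\in gl_m(K)$. Thus $\eta-J(C)$ kills $F$, and it equals $\xi_V$ with $V\in\fl_-(E)$. It commutes with $\pa$, so $V\in\fl_-(K)$.

Therefore $\sigma\delta-\delta=\xi_X$, where $X\in\fl(K)$ and the $gl_m$-part of $X$ has no positive powers of $\la$. Proposition~\ref{prop:rigid} and Lemma~\ref{lem:x} give $\delta=\sum f_k\pa_k^*+\xi_Y$ with $Y\in\fl(K)$. By \eqref{shift} and (F3),
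\[
X_{aa}-X_{bb}=(\alpha_a-\alpha_b)\la^{-1}f .
\]
Choosing $a,b$ with $\alpha_a\neq\alpha_b$ gives $\deg f\le1$.
\end{proof}

From now on $\alpha=(1,\dots,1)$. Since $\Theta(F)\subset F$, the conjugate $\sigma\delta=\Theta^{-1}\delta\Theta$ is defined for every evolution equation $\delta$. The condition $\sigma\delta=\delta$ is the symmetry equation of \cite{FL} for the substitution \eqref{Theta}. An arbitrary evolution equation need not extend to a flow, because it need not preserve the conservation laws. The next lemma removes this difficulty.

\begin{lemma}\label{lem:lift}
Let $\delta_0$ be an evolution equation with $p(\sigma)\delta_0=0$, where $p\neq0$. Then $\delta_0$ extends to a derivation $\delta$ of $E$ such that $[\pa,\delta]$ and $p(\sigma)\delta$ lie in $\xi(\fl_-(R))$.
\end{lemma}
\begin{proof}
Take any extension $\delta$; one exists in characteristic zero. By Lemma~\ref{lem:vert}(i), $[\pa,\delta]=\xi_V$ and $p(\sigma)\delta=\xi_{V'}$ with $V,V'\in\fl_-(E)$. Write $\theta=\Theta^{-1}$. On $\fl$, the map $\sigma$ acts as $\theta$, and on row vectors it acts as $z^N\theta$.

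For a row vector $y\in\C^m$, write $[\delta,\xi_{z^jy}]=\xi_Z$ with $Z\in\fg_-(E)$. The component of $Z$ in $\bigoplus\fg_{0a}$ is $z^jy\,\mathsf a_j$ for an $m\times m$ matrix $\mathsf a_j$ over $E((z^{-1}))$. By \eqref{comm} and \eqref{iota}, the corresponding matrix for $\xi_V$ is $\iota(V)$ when $j\ll0$, and likewise for $V'$. So the identities \eqref{jacobi}, which hold for any derivation, give
\begin{equation}\label{ab}
\iota(V)=\pa\mathsf a_j+z(\mathsf a_j-\mathsf a_{j+1}),\qquad
\iota(V')=\sum_ip_i\theta^i\mathsf a_{j-iN}\qquad(j\ll0).
\end{equation}
The differences $\mathsf b_j=\mathsf a_{j+1}-\mathsf a_j$ therefore satisfy
\[
\mathsf b_{j+1}=\mathsf b_j+z^{-1}\pa\mathsf b_j,\qquad \sum_i p_i\theta^i\mathsf b_{j-iN}=0 .
\]
Reduce the coefficients modulo $R$. By the first equation, all $\mathsf b_j$ with $j\ll0$ have the same leading coefficient. By the second, it is killed by $p(\theta)$. Lemma~\ref{lem:mautner}(i) gives $\mathsf b_j\equiv0$. Hence $\mathsf a_j\equiv\mathsf a$ is independent of $j$, and \eqref{ab} becomes
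\[
\iota(V)\equiv\pa\mathsf a,\qquad \iota(V')\equiv p(\theta)\mathsf a .
\]

The map $\iota$ is injective on $\fl_-(\C)$ and homogeneous for $\deg z=1$, $\deg\la=n$. Choose a homogeneous $\C$-linear left inverse $\pi$, and extend it coefficientwise to $E$. It commutes with $\pa$ and $\theta$, and it preserves coefficients in $R$. Put $U=\pi(\mathsf a)\in\fl_-(E)$. Then $V-\pa U$ and $V'-p(\theta)U$ lie in $\fl_-(R)$. So $\delta-\xi_U$ is the required extension.
\end{proof}

\begin{theorem}\label{thm:complete}
For all $n,m\geq1$, the following conditions on an evolution equation $\delta:F\to E$ are equivalent.
\begin{enumerate}
\item[(a)] $\delta$ is $\Theta$-finite.
\item[(b)] $\Theta^{-1}\delta\Theta-\delta$ is a $K$-linear combination of the time flows $\pa_{t_l}$, $l\ge0$.
\item[(c)] $\delta$ is a finite sum
\begin{equation}\label{final}
\delta=\sum_{k\ge0}f_k\pa_k^*+\sum_{l\ge1}\gamma_l\pa_{t_l}+\sum_{l\ge0}J(C_l\la^l),
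\end{equation}
with $f_k,\gamma_l\in K$, $C_0\in gl_m(K)$, and $C_l\in sl_m(K)$ for $l\ge1$.
\end{enumerate}
The representation \eqref{final} is unique, and on $F$
\begin{equation}\label{finalshift}
\Theta^{-1}\delta\Theta-\delta=-\frac{n+m}n\sum_{k\ge1}f_k\,\pa_{t_{n(k-1)}} .
\end{equation}
\end{theorem}
\begin{proof}
The matrix $g$ commutes with $\fl$, so time flows and currents commute with $\Theta$. The flow $\pa_{t_{-n}}$ kills $F$, by Lemma~\ref{lem:vert}(i). Hence \eqref{shiftcomplete} shows that (c) implies \eqref{finalshift} and (b). If (b) holds, then $(\sigma-1)^2\delta=0$, which gives (a).

Assume (a). By Lemma~\ref{lem:lift} and Proposition~\ref{prop:rigid}, $\delta$ is the restriction of some $\xi_A$ to which Lemma~\ref{lem:x} applies. On $F$ we may discard $V'$ and the negative powers in $Y$. Subtracting a scalar polynomial then removes the constant term of the $\Pi_0$-part and the traces of the $C_l$, $l\geq1$. This gives \eqref{final}. Uniqueness follows from Lemma~\ref{lem:vert}(ii).
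\end{proof}

Finally we turn to the string equation $\pa_0^*L=0$, $\pa_0^*q=\pa_0^*r=0$. The flow $\pa_0^*$ that defines it turns out to be the only non-isospectral flow, up to a factor and isospectral terms, that commutes exactly with $\Theta$.

\begin{corollary}\label{cor:string}
{\rm(i)} An evolution equation commutes with $\Theta$ if and only if it has the form \eqref{final} with $f_k=0$ for all $k\geq1$.

{\rm(ii)} A local evolution equation $\delta:F\to F$ is $\Theta$-finite if and only if
\[
\delta=f_0\pa_0^*+f_1\pa_1^*+\sum_{l\ge1}\gamma_l\pa_{t_l}+J(C_0).
\]
It commutes with $\Theta$ if and only if, in addition, $f_1=0$.
\end{corollary}
\begin{proof}
Part (i) follows from \eqref{finalshift} and Lemma~\ref{lem:vert}(ii).

The equations in (ii) are local, because $M_+$ is $x$ or $0$ and $(ML)_+=\frac xn\pa$. Conversely, let $\xi_A$ be of the form \eqref{final} and map $F$ into $F$. Let $B\in\fl(K)$ contain only negative powers. Then $\xi_B$ kills $F$, and so does $[\xi_A,\xi_B]$. By Lemma~\ref{lem:vert}(ii), $[A,B]$ has only negative powers, up to a scalar.

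For $B=z^{-1}\Pi_0$ we have $[A,B]=-\frac1nfz^{-n-1}\Pi_0$, so $\deg f\le1$. For $B=\la^{-1}C$ with $C\in gl_m(K)$ we then get $[C_l,C]=0$ for all $l\ge1$. Since $C$ is arbitrary and $C_l$ is traceless, $C_l=0$.
\end{proof}

\section{Conclusions and Discussions}

The compatibility proved in \cite{ANP1,CH} for $m=1$ holds for all $n$ and $m$ with the complete transformation \eqref{Theta}, and by Theorem~\ref{thm:complete} it characterizes the additional symmetries. The single substitution $\Theta$ therefore determines the cKP hierarchy, its currents and its Virasoro flows. Since $\Theta$-finiteness already forces $(\sigma-1)^2\delta=0$, no higher layer of $W$-type flows is compatible with $\Theta$ even in this weak sense. By Corollary~\ref{cor:nogo}, the powers of $\Theta$ are the only chains with which the higher Virasoro flows can be made to commute up to time flows.

The classification is relative to the field $E$. It does not cover transcendental dependence on the fields, nor flows built from other nonlocal variables, such as the negative flows of \cite{AGNP}. We have also not treated the constrained BKP and CKP hierarchies proposed in \cite{CH}. For those, one would need a version of Proposition~\ref{prop:rigid} for twisted, orthogonal and symplectic loop algebras.

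\begin{thebibliography}{99}
\bibitem{AGNP} H. Aratyn, J. F. Gomes, E. Nissimov and S. Pacheva, Loop-algebra and Virasoro symmetries of integrable hierarchies of KP type, arXiv:nlin/0004040.
\bibitem{ANP1} H. Aratyn, E. Nissimov and S. Pacheva, Virasoro symmetry of constrained KP hierarchies, arXiv:hep-th/9602068.
\bibitem{ANP2} H. Aratyn, E. Nissimov and S. Pacheva, Constrained KP hierarchies: additional symmetries, Darboux--B\"acklund solutions and relations to multi-matrix models, arXiv:hep-th/9607234.
\bibitem{BtK} M. J. Bergvelt and A. P. E. ten Kroode, Partitions, vertex operator constructions and multi-component KP equations, arXiv:hep-th/9212087.
\bibitem{CSY} L. L. Chau, J. C. Shaw and H. C. Yen, Solving the KP hierarchy by gauge transformations, Commun. Math. Phys. 149 (1992), 263--278.
\bibitem{CH} J. P. Cheng and J. S. He, The integral type gauge transformation and the additional symmetry for the constrained KP hierarchy, arXiv preprint (October 2012).
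\bibitem{Ch} Y. Cheng, Constraints of the Kadomtsev--Petviashvili hierarchy, J. Math. Phys. 33 (1992), 3774--3782.
\bibitem{FL} D. B. Fairlie and A. N. Leznov, The integrable mapping as the discrete group of inner symmetry of integrable systems, arXiv:hep-th/9305050.
\bibitem{FF} B. Feigin and E. Frenkel, Integrable hierarchies and Wakimoto modules, Amer. Math. Soc. Transl. Ser. 2, 194 (1999), 27--60.
\bibitem{HvdL} G. F. Helminck and J. W. van de Leur, An analytic description of the vector constrained KP hierarchy, arXiv:solv-int/9706004.
\bibitem{LSY} A. N. Leznov, A. B. Shabat and R. I. Yamilov, Canonical transformations generated by shifts in nonlinear lattices, Phys. Lett. A 174 (1993), 397--402.
\bibitem{LCH} M. H. Li, J. P. Cheng and J. S. He, The compatibility of additional symmetry and gauge transformations for the constrained discrete Kadomtsev--Petviashvili hierarchy, arXiv:1407.6385.
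\bibitem{Ma} F. I. Mautner, Geodesic flows on symmetric Riemann spaces, Ann. of Math. 65 (1957), 416--431.
\bibitem{OS} A. Yu. Orlov and E. I. Schulman, Additional symmetries for integrable equations and conformal algebra representation, Lett. Math. Phys. 12 (1986), 171--179.
\bibitem{SW} G. Segal and G. Wilson, Loop groups and equations of KdV type, Publ. Math. IH\'ES 61 (1985), 5--65.
\end{thebibliography}

\end{document}
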